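\documentclass{amsproc}

\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Lieb--Thirring conjecture at strong coupling]
{The Lieb--Thirring conjecture at strong coupling and an isoperimetric
inequality for closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lieb and Thirring conjectured that in dimension $n\ge3$ the sum of the negative
eigenvalues of a Schr\"odinger operator is bounded by its semiclassical value.
For exponents $\gamma<1$ the analogous bound is violated at arbitrarily large
coupling, because of closed classical orbits. At $\gamma=1$ these orbits
contribute at the same order as the gradient correction. We show that Fenchel's
inequality for closed curves decides this competition in favor of the conjecture
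when $n\ge3$. Thus the conjecture holds for every smooth decaying potential at
large coupling, uniformly on bounded families and with an explicit remainder. For
$n=2$ this statement is false. The conjecture at arbitrary coupling remains open
for $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

The Lieb--Thirring inequalities compare the bound states of a Schr\"odinger
operator with a volume in phase space \cite{LiTh75,LiTh76} (see \cite{FrLaWe23}
for a full account). For a real potential $V$ on $\rz^n$ they read
\begin{equation}
\Tr(-\Delta-V)_-^{\gamma}\le L_{\gamma,n}\int_{\rz^n}V_+^{\gamma+n/2}\,dx,
\label{eq:1.1}
\end{equation}
where $t_\pm=\max(\pm t,0)$. Replacing $V$ by $\beta V$ and letting the coupling
$\beta$ grow, one finds that $L_{\gamma,n}$ is at least
\begin{equation}
L^c_{\gamma,n}=(4\pi)^{-n/2}\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+1+n/2)}.
\label{eq:1.2}
\end{equation}
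The two constants agree for $\gamma\ge3/2$ \cite{LiTh76,AiLi78,LaWe00}. On the
line the problem has just been settled. Benguria and Loss \cite{BeLo04} had
related the case $\gamma=1$ to an isoperimetric inequality for ovals. Read and
Schulz \cite{ReSc26} determined $L_{1,1}$ by extending their method, the remaining
exponents are treated in \cite{Op26}, and the inequality for ovals was proved by
Suragan \cite{Su26}.

The case that matters for the stability of matter is $\gamma=1$, $n=3$. Lieb and
Thirring conjectured that
\begin{equation}
\Tr(-\Delta-V)_-\le L^c_{1,n}\int_{\rz^n}V_+^{1+n/2}\,dx,\qquad n\ge3.
\label{eq:1.3}
\end{equation}
This is known with an additional factor $2/\sqrt3$ \cite{ReSc26}, and with a factor
close to one at the price of a gradient error \cite{Na18,SeSo23}. It is known as
it stands for special potentials, such as harmonic oscillators \cite{Br99} and
shifted Coulomb potentials \cite{CaWeZe25}.

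The conjecture is delicate even at large coupling. Helffer and Robert
\cite{HeRo90a,HeRo90b} studied this limit. With $h=\beta^{-1/2}$, the
semiclassical value has a smooth correction of relative size $h^2$, and an
oscillating one of relative size $h^{1+\gamma}$. For $\gamma<1$ the oscillation
wins, and this is how they showed that $L_{\gamma,n}>L^c_{\gamma,n}$. For
$\gamma=1$ the two have the same order. If zero is a regular energy whose closed
orbits form a null set, the oscillation disappears and \eqref{eq:1.3} follows for
large $\beta$. That argument excludes precisely the potentials which produce the
counterexamples, and it gives no uniform threshold for the potentials near them.

Here we show that an isoperimetric inequality for closed curves controls the
oscillation for all potentials. Fix $m>2n/(n+2)$, which is the decay needed for
the integral in \eqref{eq:1.3} to converge, and fix constants $C_\alpha$. Let
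$\mathcal V$ be the set of real smooth functions with
\begin{equation}
|\partial^\alpha V(x)|\le C_\alpha(1+|x|)^{-m-|\alpha|}\qquad\mbox{for all }\alpha,
\label{eq:1.4}
\end{equation}
and put $\rho_V=L^c_{0,n}V_+^{n/2}$.

\begin{theorem}
Let $n\ge3$ and $c_n=(n^2-3n+1)/(3n^2)$. For every $\varepsilon>0$ there is a
$\beta_0$ such that, for all $V\in\mathcal V$ and all $\beta\ge\beta_0$,
\begin{equation}
\Tr(-\Delta-\beta V)_-\le L^c_{1,n}\int(\beta V_+)^{1+n/2}\,dx
-\beta^{n/2}\Big(c_n\int|\nabla\sqrt{\rho_V}|^2\,dx-\varepsilon\Big).
\label{eq:1.5}
\end{equation}
Moreover, there is a $\beta_1$ such that \eqref{eq:1.3} holds for $\beta V$
whenever $V\in\mathcal V$, $\sup V\ge\varepsilon$ and $\beta\ge\beta_1$.
\end{theorem}

Nothing is assumed about the classical motion or about the zeros of $V$. Smooth
potentials whose positive part has compact support are covered as well, since
cutting off the negative part only increases the left side. We do not prove
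\eqref{eq:1.3} for all couplings; Remark i) below describes what is missing.

In Section 2 we bound the oscillation in terms of the periods of the closed
orbits. In Section 3 we bound the periods by Fenchel's inequality and deduce the
theorem. The Appendix deals with degenerate zeros of $V$, with the region near
infinity, and with a counterexample in the plane.

\section{Bounding the contribution of the closed orbits}

In this section $n\ge2$. To obtain uniform estimates we let $h$ run through a
sequence tending to zero, and allow the potential to depend on $h$. Thus
$$
H=-h^2\Delta-V_h,
$$
where the $V_h$ and all their derivatives are bounded uniformly in $h$, and
$V_h\to V$ locally uniformly. The derivatives then converge too.

Classical quantities refer to the limit $V$. Let $p(x,\xi)=|\xi|^2-V(x)$, and let
$\Phi_t$ be the flow of the vector field $X=(2\xi,\nabla V)$. On
$\Sigma=\{p=0,\ X\ne0\}$ we have the invariant measure
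$d\mu=(2\pi)^{-n}\delta(p)\,dx\,d\xi$. Explicitly,
\begin{equation}
\int_\Sigma F\,d\mu=\frac1{2(2\pi)^n}\int_{V>0}V^{n/2-1}
\int_{S^{n-1}}F(x,\sqrt V\omega)\,d\omega\,dx.
\label{eq:2.1}
\end{equation}
Denote by $T(z)\in[0,\infty]$ the least period of the orbit through $z=(x,\xi)$,
with $T=0$ at equilibria. The function
$$
c(t,z)=\frac{\Phi_t(z)-z}{t}=\int_0^1X(\Phi_{st}(z))\,ds
$$
is smooth, and $T(z)>\tau$ if and only if $c(t,z)\ne0$ for all $|t|\le\tau$. Hence
$T$ is lower semicontinuous.

Let $S\subset\rz^n$ be a compact set containing no common zero of $V$ and
$\nabla V$. Let $\chi_h\to\chi$ in $C_0^\infty$ be real and supported in $S$, and
put $\phi_h=\chi_h^2$, $\phi=\chi^2$. We claim that
\begin{equation}
\begin{split}
h^n\Tr(\phi_hH_-)\le{}&L^c_{1,n}\int\phi_h(V_h)_+^{1+n/2}\,dx
+\frac{h^2}{12}\int_\Sigma(\phi\,\Delta V-\nabla\phi\cdot\nabla V)\,d\mu\\
&+\frac{\pi^2h^2}{6}\int_\Sigma\frac{\phi}{T^2}\,d\mu+o(h^2).
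\end{split}
\label{eq:2.2}
\end{equation}
The way closed orbits enter spectral asymptotics is well understood
\cite{DuGu75,SaVa97,PePo98}, and we follow these works in cutting up phase space
according to the return time. We give a direct proof, because we need both the
uniformity and the value $\pi^2/6$. With twice this constant the argument of
Section 3 would fail for $n=3$.

We use the following standard facts about the semiclassical Weyl quantization
$\Op$ \cite{Ro87,DiSj99,Zw12}. Call $Q=Q_h$ \emph{localized} in a compact set
$K\subset\rz^{2n}$ if, for every $N$, it differs by $O(h^N)$ in trace norm from
the quantization of symbols which are supported in $K$ and bounded in
$C_0^\infty$. Such a $Q$ has trace norm $O(h^{-n})$, and if its symbol tends to $q$
then $h^n\Tr Q\to(2\pi)^{-n}\int q$. Products of localized operators are localized
in the intersection of the sets, their symbols multiply up to $O(h)$, and
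commutators gain a factor $h$. By Egorov's theorem, conjugation with $e^{itH/h}$
preserves this class for bounded $t$ and composes the symbol with the flow of
$V_h$, up to $O(h)$. For $f\in C_0^\infty(\rz)$ the operator $f(H)$ has the symbol
\begin{equation*}
f(p_h)+h^2\Big[\tfrac14\Delta V_h\,f''(p_h)+\Big(\tfrac16\,\xi\cdot(\nabla^2V_h)\xi
-\tfrac1{12}|\nabla V_h|^2\Big)f'''(p_h)\Big]+O(h^3),
\end{equation*}
where $p_h=|\xi|^2-V_h$, and all terms of the full expansion are supported where
$p_h\in\supp f$. Integrating by parts in $\xi$ and in $x$, we get
\begin{equation}
\begin{split}
h^n\Tr\big(\phi_hf(H)\big)=\iint\Big[&\phi_hf(p_h)
+\frac{h^2}{12}(\phi_h\Delta V_h-\nabla\phi_h\cdot\nabla V_h)f''(p_h)\Big]
\frac{dx\,d\xi}{(2\pi)^n}\\&+O(h^3).
\end{split}
\label{eq:2.3}
\end{equation}
This holds for every bounded family $\phi_h$ in $C_0^\infty$. For $f$ supported in
a fixed interval, the remainder is controlled by finitely many derivatives of $f$.

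First we show that, if $Q$ is localized in $K$ and $T>\tau$ on $K$, then for all $N$
\begin{equation}
h^n\big|\Tr(Qe^{itH/h})\big|\le C_N(1+|t|/h)^{-N},\qquad|t|\le\tau.
\label{eq:2.4}
\end{equation}
Write $U=e^{itH/h}$. Let $A_1,\dots,A_{2n}$ be quantizations of functions in
$C_0^\infty$ which agree with the coordinates $z_k$ on a large ball. Then
$UA_kU^{-1}-A_k=tC_k$, where
$$
C_k=\int_0^1e^{istH/h}\,\frac ih[H,A_k]\,e^{-istH/h}\,ds
$$
is localized. On $K$ its symbol $c_{k,h}$ tends to the $k$-th component of
$c(t,z)$. So $\sum c_{k,h}^2$ is bounded away from zero there, uniformly for
$|t|\le\tau$ and small $h$. Let $q_h$ be the symbol of $Q$, and put
$B_k=\Op(q_hc_{k,h}/\sum_lc_{l,h}^2)$. Then $Q=\sum B_kC_k+hQ'$ with $Q'$ localized
in $K$. By cyclicity of the trace,
$$
t\Tr(B_kC_kU)=\Tr(B_kUA_k-B_kA_kU)=\Tr([A_k,B_k]U).
$$
Hence $\Tr(QU)=(h/t)\Tr(\tilde QU)$, where $\tilde Q$ is again localized in $K$,
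uniformly in $t$. Repeating this $N$ times gives \eqref{eq:2.4}.

Next choose $e_0>0$ so small that
$$
K_0=\{(x,\xi):x\in S,\ |p(x,\xi)|\le e_0\}
$$
contains no equilibrium, and choose $\tau_0>0$ with $T>\tau_0$ on $K_0$. Let
$\theta\in C_0^\infty(-e_0,e_0)$ be real and equal to one near zero, and put
$G=\chi_h\theta(H)$. We shall consider operators $Q=G^*B^2G$, where $B$ is the
identity, the quantization of a real function in $C_0^\infty$, or a difference of
the two. Such a $Q$ is localized in $K_0$. With $E$ the spectral measure of $H$,
$$
\nu=h^n\Tr(QE(\cdot))
$$
is a positive measure of bounded mass, supported in $\supp\theta$.

Suppose that $Q$ is localized in $K\subset K_0$, with limiting symbol $q$, and that
$T>\tau$ on $K$. Then $T>\tau'$ on $K$ for some $\tau'>\tau$. Take
$\zeta\in C_0^\infty(-\tau',\tau')$ equal to one near $[-\tau,\tau]$, and define a
smooth function $g_h$ by
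$$
\hat g_h(s)=\zeta(hs)\hat\nu(s),\qquad\hat\nu(s)=\int e^{-ise}\,d\nu(e).
$$
The measures $\nu$ and $g_h(e)\,de$ give the same integral to every function of
polynomial growth whose Fourier transform is supported in $[-\tau/h,\tau/h]$. By
\eqref{eq:2.4}, $|\hat g_h(s)|\le C_N(1+|s|)^{-N}$, and for fixed $s$ we have
$\hat\nu(s)\to(2\pi)^{-n}\int qe^{-isp}$. So $g_h$ converges uniformly to a
continuous function whose value at zero is $\int_\Sigma q\,d\mu$. Thus, for
$F\in L^1(\rz)$,
\begin{equation}
\int F(e/h)g_h(e)\,de=h\int_\rz F\,dy\int_\Sigma q\,d\mu+o(h).
\label{eq:2.5}
\end{equation}
If $\hat F$ is supported in $[-\tau,\tau]$, the left side equals
$\int F(e/h)\,d\nu$.

Now we replace $e_-$ by a majorant of exponential type. The one we use is of the
Beurling--Selberg kind, and is due to Littmann \cite{Li06}. The function
$$
M(y)=\frac{\cos^2\pi y}{\pi^2}\Big(1+y\sum_{k\ge0}\frac1{(y-k-1/2)^2}\Big)
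$$
is entire and $O((1+|y|)e^{2\pi|\mathrm{Im}\,y|})$, so its Fourier transform is
supported in $[-2\pi,2\pi]$. From the partial fraction expansion of
$\pi^2/\cos^2\pi y$ we get, for real $y$,
$$
D(y)\equiv M(y)-y_+=\frac{\cos^2\pi y}{\pi^2}
\Big(1-|y|\sum_{k\ge0}\frac1{(|y|+k+1/2)^2}\Big).
$$
The sum is the midpoint rule for the integral of the convex function $u^{-2}$ over
$(|y|,\infty)$. Therefore
\begin{equation}
0\le D(y)\le C\,\frac{\cos^2\pi y}{1+y^2}.
\label{eq:2.6}
\end{equation}
Since $\hat D(t)=t^{-2}$ for $|t|\ge2\pi$, and $D$ vanishes at the half integers,
Poisson's formula gives
$$
0=\hat D(0)+2\sum_{k\ge1}\frac{(-1)^k}{4\pi^2k^2}=\int_\rz D\,dy-\frac1{24}.
$$
Set
$$
M_\tau(e)=e_-+hD_\tau(e/h),\qquad
D_\tau(y)=\frac{2\pi}{\tau}D\Big(\frac{\tau y}{2\pi}\Big).
$$
Then $M_\tau\ge e_-$, the Fourier transform of $M_\tau$ is supported in
$[-\tau/h,\tau/h]$, and $\int D_\tau=\pi^2/(6\tau^2)$.

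Let $\nu_0$ and $g_h$ belong to $Q_0=G^*G$ and $\tau=\tau_0$. Let $\sigma_0(e)$ and
$\sigma_2(e)$ be the densities of the images under $p_h$ of the measures
$$
\phi_h\frac{dx\,d\xi}{(2\pi)^n}\qquad\mbox{and}\qquad
\frac1{12}(\phi_h\Delta V_h-\nabla\phi_h\cdot\nabla V_h)\frac{dx\,d\xi}{(2\pi)^n}.
$$
They are smooth near $\supp\theta$, uniformly in $h$. By \eqref{eq:2.3},
$\hat\nu_0(s)$ is the Fourier transform of $\theta^2(\sigma_0+h^2\sigma_2'')$ up to
$O(h^3(1+|s|)^l)$, for some $l$. Use this for $|s|\le h^{-1/(2l+2)}$, and
\eqref{eq:2.4} for larger $s$. This yields, uniformly,
$$
g_h=\theta^2(\sigma_0+h^2\sigma_2'')+O(h^{5/2}).
$$
At distance more than one from $\supp\theta$, $g_h$ is $O(h^N(1+|e|)^{-N})$ for all
$N$. Hence \eqref{eq:2.5} gives
$$
\int M_{\tau_0}\,d\nu_0=\int e_-\theta^2(\sigma_0+h^2\sigma_2'')\,de
+\frac{\pi^2h^2}{6\tau_0^2}\int_\Sigma\phi\,d\mu+o(h^2).
$$
The function $(1-\theta^2)e_-$ is smooth, and may be cut off below the spectrum of
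$H$, so \eqref{eq:2.3} applies to it. Adding the two results and using
$(e_-)''=\delta$, we obtain
\begin{equation}
\begin{split}
h^n\Tr(\phi_hH_-)={}&L^c_{1,n}\int\phi_h(V_h)_+^{1+n/2}\,dx
+\frac{h^2}{12}\int_\Sigma(\phi\,\Delta V-\nabla\phi\cdot\nabla V)\,d\mu\\
&+\frac{\pi^2h^2}{6\tau_0^2}\int_\Sigma\phi\,d\mu
-\int(M_{\tau_0}-e_-)\,d\nu_0+o(h^2).
\end{split}
\label{eq:2.7}
\end{equation}

It remains to bound the last integral from below. Let $\Theta$ be continuous, with
$T^{-2}<\Theta\le\tau_0^{-2}$ on $K_0$. Take finitely many real
$q_i\in C_0^\infty(\rz^{2n})$ with $\sum q_i^2\le1$, and with equality on $K_0$. Let
$\tau_i^{-2}$ be the maximum of $\Theta$ on $K_0\cap\supp q_i$, so that
$T>\tau_i\ge\tau_0$ on this set. Let $\nu_i$ belong to $G^*\Op(q_i)^2G$. The sharp
G{\aa}rding inequality gives $\sum\Op(q_i)^2\le1+Ch$, and hence
$\sum\nu_i\le(1+Ch)\nu_0$. Since $M_{\tau_0}\ge e_-$ and $M_{\tau_i}\ge e_-$, we get
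from \eqref{eq:2.5}
\begin{align*}
(1+Ch)\int(M_{\tau_0}-e_-)\,d\nu_0&\ge\sum_i\int(M_{\tau_0}-M_{\tau_i})\,d\nu_i\\
&=\frac{\pi^2h^2}6\sum_i\Big(\frac1{\tau_0^2}-\frac1{\tau_i^2}\Big)
\int_\Sigma\phi\,q_i^2\,d\mu+o(h^2).
\end{align*}
Inserting this in \eqref{eq:2.7}, we find \eqref{eq:2.2} with
$\sum\tau_i^{-2}q_i^2$ in place of $T^{-2}$. As the supports of the $q_i$ shrink,
this function tends to $\Theta$ uniformly on $K_0$. Finally, $T^{-2}$ is upper
semicontinuous, so we may let $\Theta$ decrease to it. This proves \eqref{eq:2.2}.

\section{Comparing the two corrections and the connection with closed curves in
$\rz^n$}

From now on $n\ge3$ and $V_h\in\mathcal V$. In this case the cutoff in
\eqref{eq:2.2} can be removed (see the Appendix), and
\begin{equation}
\begin{split}
h^n\Tr H_-\le{}&L^c_{1,n}\int(V_h)_+^{1+n/2}\,dx\\
&+h^2\Big(\frac1{12}\int_\Sigma\Delta V\,d\mu
+\frac{\pi^2}6\int_\Sigma\frac{d\mu}{T^2}\Big)+o(h^2).
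\end{split}
\label{eq:3.1}
\end{equation}
We shall express both integrals in terms of
\begin{equation}
I(V)\equiv\int_\Sigma\frac{|\nabla V|^2}{V}\,d\mu
=\frac n2L^c_{0,n}\int_{V>0}V^{n/2-2}|\nabla V|^2\,dx
=\frac8n\int|\nabla\sqrt{\rho_V}|^2\,dx.
\label{eq:3.2}
\end{equation}

By \eqref{eq:1.4}, $V_+^{n/2-1}\Delta V$ is integrable. Multiply $\Delta V$ by
$(V-\eta)_+^{n/2-1}$, which has compact support, for a regular value $\eta>0$ of
$V$, and integrate by parts. Let $\eta\to0$, using Fatou's lemma for $n=3$ and
monotone convergence for $n\ge4$. This shows that $I(V)$ is finite. We may then
integrate by parts against $(V_++\eta)^{n/2-1}-\eta^{n/2-1}$ and pass to the limit
by dominated convergence, which gives
\begin{equation}
\int_\Sigma\Delta V\,d\mu=-\frac{n-2}2\,I(V).
\label{eq:3.3}
\end{equation}
By \eqref{eq:2.1} and \eqref{eq:3.3}, $I$ is continuous on $\mathcal V$ for the
convergence considered here. It is positive unless $V_+=0$.

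The second integral has a geometric meaning. The points of $\Sigma$ with $\xi=0$
form a manifold of dimension $n-1$. The orbits through them fill a set of
dimension at most $n<2n-1$, which is $\mu$-null. Any other periodic orbit in
$\Sigma$ projects to a closed regular curve $x(t)$ in $\rz^n$, with unit tangent
$\omega=\xi/|\xi|$. The inequality of Fenchel \cite{Fe29}, proved in all dimensions
by Borsuk \cite{Bo47}, says that the total curvature of such a curve is at least
$2\pi$, that is,
$$
\int_0^T|\dot\omega|\,dt\ge2\pi.
$$
By the Schwarz inequality,
\begin{equation}
\frac{4\pi^2}{T^2}\le\frac1T\int_0^T|\dot\omega|^2\,dt.
\label{eq:3.4}
\end{equation}
Only the part of the force normal to the velocity bends the curve. Indeed,
$\dot\xi=\nabla V$ and $|\xi|^2=V$ give $|\dot\omega|^2=k(z)$, where
$$
k(z)=\frac{|\nabla V|^2-(\omega\cdot\nabla V)^2}{V}.
$$
Thus, for $\mu$-almost every $z$, periodic or not,
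$$
\frac{4\pi^2}{T(z)^2}\le\liminf_{t\to\infty}\frac1t\int_0^tk(\Phi_s(z))\,ds.
$$
Integrate this over $\Sigma$, and use Fatou's lemma and the invariance of $\mu$. By
\eqref{eq:2.1}, all directions $\omega$ carry equal weight at each point, so
\begin{equation}
4\pi^2\int_\Sigma\frac{d\mu}{T^2}\le\int_\Sigma k\,d\mu=\frac{n-1}n\,I(V).
\label{eq:3.5}
\end{equation}
Combining \eqref{eq:3.2}, \eqref{eq:3.3} and \eqref{eq:3.5},
\begin{equation}
\frac1{12}\int_\Sigma\Delta V\,d\mu+\frac{\pi^2}6\int_\Sigma\frac{d\mu}{T^2}
\le-\Big(n-2-\frac{n-1}n\Big)\frac{I(V)}{24}
=-c_n\int|\nabla\sqrt{\rho_V}|^2\,dx.
\label{eq:3.6}
\end{equation}
Note that $c_n>0$ exactly when $n\ge3$.

The theorem now follows by compactness. If \eqref{eq:1.5} failed, it would fail
along a sequence $\beta=h^{-2}\to\infty$ with potentials $V_h\in\mathcal V$. By the
Arzel\`a--Ascoli theorem we may assume that $V_h\to V\in\mathcal V$. Since
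$\Tr(-\Delta-\beta V_h)_-=h^{-2}\Tr H_-$ and $I(V_h)\to I(V)$, this contradicts
\eqref{eq:3.1} and \eqref{eq:3.6}. The last assertion of the theorem holds because
$I$ has a positive minimum on the compact set of all $V\in\mathcal V$ with
$\sup V\ge\varepsilon$.

\bigskip

\noindent
{\it Remarks:}

\bigskip

\noindent
i) Smoothness is all that separates the theorem from the conjecture. If every
\emph{continuous} $V\ge0$ of compact support satisfies \eqref{eq:1.3} at all
sufficiently large couplings, then \eqref{eq:1.3} holds for all potentials.

Indeed, suppose that \eqref{eq:1.3} fails. By approximation and scaling it fails,
by a factor $1+4\eta$ with $\eta>0$, for the Dirichlet operator on the unit cube
with a continuous $V_0\ge0$ vanishing on the boundary. Take disjoint cubes
$\Omega_j$ in a bounded set. Let $W_j$ be the function on $\Omega_j$ obtained by
tiling it with cubes of side $r_j$, each carrying a translate of $a_jV_0(x/r_j)$.
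The numbers $J_j=\int W_j^{1+n/2}$ do not depend on $r_j$. Choose $a_j\to0$ so that
$\sum_{i>j}J_i\le\eta J_j$, and put $\beta_j=1/(a_jr_j^2)$. Then choose
$r_1,r_2,\dots$ successively, so small that at coupling $\beta_j$ the error in
Weyl's law for the Dirichlet operators on $\Omega_1,\dots,\Omega_{j-1}$ is at most
$\eta L^c_{1,n}\beta_j^{1+n/2}J_j$ in total. By Dirichlet bracketing, the continuous
potential $\sum W_j$ violates \eqref{eq:1.3} at every coupling $\beta_j$.

\bigskip

\noindent
ii) The theorem has a kinetic form. Let $V\in\mathcal V$, $\rho=\rho_V$ and
$\int\rho=1$, and let $u_1,\dots,u_N$ be orthonormal with $\sum|u_j|^2=N\rho$. Use
them as trial functions at coupling $\beta=N^{2/n}$. This gives, as $N\to\infty$,
$$
\sum_{j=1}^N\int|\nabla u_j|^2\ge\frac n{n+2}(L^c_{0,n})^{-2/n}\int(N\rho)^{1+2/n}
+(c_n-o(1))\,N\int|\nabla\sqrt\rho|^2.
$$
So for a fixed profile and many particles the Thomas--Fermi energy is a lower
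bound. For $n=3$ we have $c_3=1/27$. The smooth term alone would give the
coefficient $1/9$ of Kirzhnits \cite{Ki57}, while the explicit eigenvalues of the
isotropic oscillator give $2/27$ at closed shells. We do not know the best
constant in \eqref{eq:3.5}.

\bigskip

\noindent
iii) Since the threshold is uniform, one also obtains \eqref{eq:1.3} at \emph{all}
couplings for $V=1-|x|^2+W$, where $W$ lies in a bounded subset of $C_0^\infty$ and
$\|W\|_\infty$ is small. Large couplings are covered by the theorem, and at small
couplings there are no bound states. On a compact range of couplings the claim
follows by continuity, because the oscillator satisfies \eqref{eq:1.3} strictly. To
see the latter, sum over one quantum number after the other. Each sum is a
midpoint rule for a convex function, and from the second sum on the resulting
inequality is strict.

\bigskip

\noindent
iv) Neither the exponent nor the dimension can be lowered. For $\gamma<1$ this is
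the result of \cite{HeRo90b}. For $n=2$ and $\gamma=1$ we construct in the Appendix
a potential in $C_0^\infty$ which exceeds the semiclassical value along a sequence
of couplings tending to infinity.

\section{Appendix}

To pass from \eqref{eq:2.2} to \eqref{eq:3.1} we use the scaling method of Ivrii
(see \cite{IvSi93}). We shall need the localization formula
$H=\sum\psi_jH\psi_j-h^2\sum|\nabla\psi_j|^2$, valid when $\sum\psi_j^2=1$, the
subadditivity of $\Tr(\cdot)_-$, and the inequality
$\Tr(\psi H\psi)_-\le\Tr(\psi^2H_-)$. Write
$$
\mathcal R(U,\psi,h)=\Tr\big(\psi(-h^2\Delta-U)\psi\big)_-
-L^c_{1,n}h^{-n}\int\psi^2U_+^{1+n/2}\,dx.
$$

Suppose first that $U$ and $\psi$ range over a bounded subset of $C_0^\infty$, that
$h$ is bounded, and that $|U|+|\nabla U|^2+h\ge c>0$ on $\supp\psi$. Then
\begin{equation}
\mathcal R(U,\psi,h)\le Ch^{2-n}.
\label{eq:a1}
\end{equation}
Otherwise $h^{n-2}\mathcal R\to\infty$ along some sequence. By \eqref{eq:1.1} this
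forces $h\to0$, and a convergent subsequence contradicts \eqref{eq:2.2}.

Next let $U$ and its derivatives be bounded by fixed constants, and put
$\sigma_U=(U^2+|\nabla U|^4)^{1/4}$. Let $h\le\delta^2\le1$. Let $\psi$ be supported
in a fixed ball, with $\sigma_U\le C\delta$ on its support and
$|\partial^\alpha\psi|\le C'_\alpha\delta^{-|\alpha|}$. We claim that
\begin{equation}
\mathcal R(U,\psi,h)\le Ch^{2-n}\delta^{n-2}.
\label{eq:a2}
\end{equation}
For small $c_0$ the function $\ell=c_0(\sigma_U^4+h^2)^{1/4}$ has a small Lipschitz
constant. So there is a partition $\sum\chi_j^2=1$, with $\chi_j$ supported in a
ball of center $x_j$ and radius $\ell_j=\ell(x_j)$, and with
$|\partial^\alpha\chi_j|\le C''_\alpha\ell_j^{-|\alpha|}$
\cite[Theorem 1.4.10]{Ho83}. The balls have bounded overlap, and $\ell$ is
comparable to $\ell_j$ on the doubled balls. With $\psi_j=\chi_j\psi$,
$$
\psi(-h^2\Delta-U)\psi\ge\sum_j\psi_j(-h^2\Delta-U-Ch^2\ell_j^{-2})\psi_j.
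$$
In the $j$-th term put $x=x_j+\ell_jy$ and divide by $\ell_j^2$. The semiclassical
parameter becomes $h_j=h/\ell_j^2\le c_0^{-2}$, and the potential becomes
$\ell_j^{-2}U+Ch_j^2$, which we may cut off between $|y|=1$ and $|y|=2$. The
hypotheses of \eqref{eq:a1} hold with uniform constants. Hence this term exceeds
$L^c_{1,n}h^{-n}\int\psi_j^2U_+^{1+n/2}$ by at most
$C\ell_j^2h_j^{2-n}=Ch^{2-n}\ell_j^{2n-2}$. The balls that meet $\supp\psi$ satisfy
$\ell_j\le C\delta$ and $\sum\ell_j^n\le C$, and \eqref{eq:a2} follows.

Now let $V_h\to V$ in $\mathcal V$. We may assume that $m<2$. Note that
$\kappa\equiv2+mn/2-n>0$. Let $\eta^2+\tilde\eta^2=1$, where $\eta$ is a fixed
smooth cutoff dilated so that $\eta=1$ for $|x|\le R$ and $\eta=0$ for $|x|\ge2R$.
Let $\vartheta$ be a fixed smooth function of $\sigma_V^4/\delta^4$, equal to $\pi/2$
for $\sigma_V\le\delta$ and to $0$ for $\sigma_V\ge2\delta$. Put
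$$
\chi=\eta\cos\vartheta,\qquad\psi=\eta\sin\vartheta,\qquad
W=|\nabla\chi|^2+|\nabla\psi|^2+|\nabla\tilde\eta|^2.
$$
Derivatives of $\vartheta$ of order $|\alpha|$ are $O(\delta^{-|\alpha|})$. Evaluating
the localization formula in the eigenfunctions of $H$, we get
\begin{equation}
\Tr H_-\le\Tr(\chi^2H_-)+\Tr(\psi H\psi)_-+\Tr(\tilde\eta H\tilde\eta)_-
+h^2\Tr\big(W1_{(-\infty,0)}(H)\big).
\label{eq:a3}
\end{equation}

The first term is bounded by \eqref{eq:2.2}. By \eqref{eq:2.1} and \eqref{eq:1.4},
replacing $\phi=\chi^2$ by one in the integral containing $\Delta V$ causes an error
of at most $C_R\delta^{n-2}+CR^{-\kappa}$. The second term is bounded by
\eqref{eq:a2}. For the fourth we apply \eqref{eq:2.3} to smooth majorants of the
characteristic function, which gives
$$
\limsup h^n\Tr\big(W1_{(-\infty,0)}(H)\big)\le\int W\rho_V\,dx
\le C_R\delta^{n-2}+CR^{-\kappa}.
$$
For the third term, localize further to the annuli where $|x|$ is comparable to
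$R_j=2^jR$. Put $x=R_jy$ and multiply by $R_j^m$. The semiclassical parameter
becomes $h_j=hR_j^{m/2-1}\le h$, and the potential becomes
$R_j^mV_h(R_jy)+Ch_j^2$. By \eqref{eq:a2} with $\delta=1$, the $j$-th annulus
exceeds its semiclassical value by at most
$CR_j^{-m}h_j^{2-n}=Ch^{2-n}R_j^{-\kappa}$. These errors add up to at most
$Ch^{2-n}R^{-\kappa}$.

Altogether, \eqref{eq:3.1} holds up to an error
$h^2(C_R\delta^{n-2}+CR^{-\kappa})$. Letting $\delta\to0$ and then $R\to\infty$
completes its proof.

\bigskip

Finally we give the planar example of Remark iv). Let $\epsilon$ be small, and let
$V(x)=v(|x|^2)$ be a function in $C_0^\infty(\rz^2)$ with the following properties.
For $s\le1-\epsilon$, $v(s)=1-s$. On a layer $[1-\epsilon,s_0]$, with
$s_0\le1+\epsilon$, we have $-1\le v'\le-2\epsilon$. At its end, $v(s_0)=0$ and
$v'(s_0)=-2\epsilon$. Beyond it, $v\le0$. Take $V_h=V$, and take $0\le\chi\le1$ equal
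to one near the disc $|x|^2\le s_0$ and supported in a slightly larger disc. By
\eqref{eq:2.1},
$$
\int_\Sigma\phi\,d\mu=\frac{s_0}4,\qquad
\int_\Sigma(\phi\,\Delta V-\nabla\phi\cdot\nabla V)\,d\mu=s_0v'(s_0)=O(\epsilon).
$$

The orbits over the disc which avoid the layer are ellipses of period $\pi$. Those
which enter it have angular momentum $|\Lambda|<2\sqrt\epsilon$, and the orbits with
such angular momentum form a set of measure $O(\sqrt\epsilon)$. In the layer
$(sv)'\le-\epsilon/2$. So each visit to it is finite, and the polar angle changes
during the visit by
$$
2\int\frac{|\Lambda|\,dr}{r\sqrt{r^2V-\Lambda^2}}=O(\sqrt\epsilon).
$$
Between two visits the orbit crosses the disc. This takes a time
$\pi/2-O(\sqrt\epsilon)$ and leads to a point within $O(\sqrt\epsilon)$ of the
antipode. A closed orbit needs at least two crossings. Hence, for small $e_0$, we
may take $\tau_0=\pi-C\sqrt\epsilon$ in \eqref{eq:2.7}, which becomes
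\begin{equation}
h^2\Tr(\phi H_-)=L^c_{1,2}\int V_+^2\,dx+h^2\Big(\frac1{24}+O(\sqrt\epsilon)\Big)
-\int(M_{\tau_0}-e_-)\,d\nu_0+o(h^2).
\label{eq:a4}
\end{equation}

Let $1/h$ run through the odd integers. The oscillator $H_0=-h^2\Delta+|x|^2-1$
then satisfies $e^{i\pi H_0/h}=-1$. Choose $q\in C_0^\infty(\rz^4)$ with $0\le q\le1$,
supported on oscillator orbits which stay in $|x|^2<1-\epsilon$, and equal to one at
the points of $\Sigma$ over the disc with $|\Lambda|\ge2\sqrt\epsilon$. Put $B=\Op(q)$.
Since $H=H_0$ along these orbits, Duhamel's formula and Egorov's theorem for $H_0$
show that $(e^{i\pi H/h}+1)B$ is $O(h^N)$ for all $N$. The same is true of
$(1-\chi)B$.

Let $\nu'$ and $\nu''$ belong to $G^*B^2G$ and $G^*(1-B)^2G$. Then
$\nu_0\le2\nu'+2\nu''$, and
$$
\int\cos^2(\pi e/2h)\,d\nu'=O(h^N).
$$
By \eqref{eq:2.6}, with $y=e/h$, the function $M_{\tau_0}-e_-$ is bounded both by
$Ch/(1+y^2)$ and by
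$$
Ch\Big(\cos^2(\pi y/2)+\frac{\epsilon}{1+\epsilon y^2}\Big).
$$
Use the first bound for $\nu''$ and the second for $\nu'$. The function
$(1+y^2)^{-1}$ is dominated by a multiple of its convolution with the Fej\'er
kernel, whose Fourier transform is supported in $[-1,1]$. So \eqref{eq:2.5} shows
that the last integral in \eqref{eq:a4} is at most $C\sqrt\epsilon\,h^2+o(h^2)$, with
$C$ independent of $\epsilon$. Since $\Tr H_-\ge\Tr(\phi H_-)$, for small $\epsilon$
the potential $\beta V$ exceeds the semiclassical value whenever $\sqrt\beta$ is a
large odd integer.

\end{document}
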